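\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\wprod}{\sideset{}{'}\prod}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intromain}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation=\c@theorem\makeatother

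\title[Equivariant Grassmannians and Schur's lemma]
{Equivariant Grassmannians, fixed points and Schur's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of \'Angel, G\'omez and Uribe which
decomposes the fixed points of the classifying space of equivariant complex
vector bundles into twisted classifying spaces. We obtain the decomposition by
restricting one linear isomorphism to the set of projections, so it is an
equivariant homeomorphism. We then deduce their formulas for equivariant
$K$-theory and for the unitary bordism of adjacent families.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives a direct proof of the fixed point formula of \'Angel, G\'omez
and Uribe \cite{AGU} for the classifying spaces of equivariant complex vector
bundles. The proof has two ingredients: Schur's lemma, and the fact that each
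representation of a closed subgroup of a compact Lie group occurs in a
representation of the whole group.

To state the formula, let $A$ be a closed subgroup of a compact Lie group $G$,
with normalizer $N$ and Weyl group $W=N/A$. The group $W$ permutes the set
$\Irr(A)$ of classes of irreducible complex representations of $A$, and the
stabilizer $W_\rho$ of $\rho$ has a canonical central extension
$\widetilde W_\rho$ by the circle. Write $B_GU(n)$ for the classifying space of
$G$-vector bundles of rank $n$ and $B_GU$ for its stable version. A left
superscript indicates the version twisted by a central extension, and $m$
denotes multiplicative induction. The definitions are recalled in
Section~\ref{prelim}.

\begin{intromain}
For every closed subgroup $A$ of a compact Lie group $G$ there are
$W$-equivariant homeomorphisms
\begin{align*}
\bigsqcup_{n\ge0}B_GU(n)^A&\cong\wprod_{\rho\in W\backslash\Irr(A)}
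 m^W_{W_\rho}\Big(\bigsqcup_{n\ge0}{}^{\widetilde W_\rho}B_{W_\rho}U(n)\Big),\\
B_GU^A&\cong\wprod_{\rho\in W\backslash\Irr(A)}
 m^W_{W_\rho}\big({}^{\widetilde W_\rho}B_{W_\rho}U\big).
\end{align*}
\end{intromain}

With ``homotopy equivalences'' in place of ``homeomorphisms'', this is
\cite[Thm.~3.3]{AGU}. The prime denotes the weak product. It is the ordinary
product when $A$ is finite, and it is how the product in \cite{AGU} has to be
read when $A$ is infinite (Remark~\ref{weak}).

The only earlier proof we know is the original one, which is also outlined in
\cite{Uribe}. It has four steps. Isotypical bundles are put in bijection with
twisted bundles. An arbitrary bundle is split into bundles induced from
isotypical ones. The functor represented by $B_GU(n)^A$ is identified by means
of equivariant bundle theory. Finally, classifying maps are constructed in both
directions and compared by the splitting theorem.

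We need none of these steps. A point of a Grassmannian is a projection $T$, and
the homeomorphism is given by the formula
\[
T\longmapsto\big(g\mapsto\text{the operator induced by $gTg^{-1}$ on }
\Hom_A(V_\rho,\cU)\big)_\rho ,
\]
where $\cU$ is the universe in which the Grassmannian is formed. This formula
is linear in $T$, and it is bijective on $A$-linear operators by Schur's lemma.
So continuity in both directions is automatic, and the unstable and stable
statements come from the same isomorphism. It remains only to check that
$\Hom_A(V_\rho,\cU)$ is a twisted universe. No vector bundle, classifying map
or homotopy enters the proof.

The ideas used have a long history. The regrouping of isotypical summands and
the central extensions are due to Clifford \cite{Clifford} and Mackey
\cite{Mackey}; see \cite{Echterhoff} for their form in operator algebras.
Proposition~\ref{algebra} is Clifford's theory applied to an algebra of
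endomorphisms, and we claim no novelty for it as a piece of algebra. Schur's
lemma is the standard way to find the fixed points of a Grassmannian \emph{as a
space without action}. The closest work here is that of Ando and Greenlees
\cite[\S2]{AG}; see also \cite[Prop.~2.1]{KL}. What we add is that this
computation, carried out on operators, also gives the action of the Weyl group
and the twisted classifying spaces.

The other decomposition theorems of \cite{AGU} follow. We deduce the formula
for equivariant $K$-theory \cite[Cor.~2.8]{AGU} in Corollary~\ref{Ktheory}, and
recover the splitting of bundles \cite[Thm.~2.7]{AGU} in
Proposition~\ref{splitting}. For other treatments of these see \cite{GU} for
finite groups, \cite{ABV} for proper actions, and \cite[Lemma~5.2]{FHT} for
general twistings. The formula for the unitary bordism of adjacent families
\cite[Thm.~4.6]{AGU} is Theorem~\ref{bordism}. Its geometric step is the
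argument of Conner and Floyd \cite{CF}, as in \cite{AGU}; the simplification
lies in the description of the classifying space. We do not revisit the
application of that formula to dihedral groups.

Section~\ref{prelim} contains the definitions and Section~\ref{fixed} the proof
of the main theorem. Sections~\ref{Ksection} and~\ref{bordsection} treat
$K$-theory and bordism.

\section{Preliminaries}\label{prelim}

We work with compactly generated spaces, and compact spaces are Hausdorff. A
\emph{representation} is an algebraic orthogonal sum of at most countably many
finite dimensional unitary representations. A vector space of at most countable
dimension is given the colimit topology of its finite dimensional subspaces.
Every linear isomorphism between such spaces is therefore a homeomorphism.

\subsection{Central extensions and multiplicity spaces}

Let $G$, $A$, $N$ and $W$ be as in the introduction, and fix a representative
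$\rho:A\to U(V_\rho)$ of each class in $\Irr(A)$. The action of $N$ on
$\Irr(A)$ is given by $(g\rho)(a)=\rho(g^{-1}ag)$. The inner product of the
characters of $g\rho$ and $\rho$ is continuous in $g$ and takes only the values
$0$ and $1$. Hence the stabilizer $N_\rho$ is open, and so of finite index. Put
$W_\rho=N_\rho/A$ and consider the compact Lie group
\[
\widetilde N_\rho=\{(g,u)\in N\times U(V_\rho)\mid
 u\rho(a)u^{-1}=\rho(gag^{-1})\text{ for all }a\in A\}.
\]
It projects onto $N_\rho$, and by Schur's lemma the kernel is the circle
$\IS^1$ of scalars. The pairs $(a,\rho(a))$ form a closed normal subgroup which
meets this circle trivially. The quotient $\widetilde W_\rho$ is thus a central
extension of $W_\rho$ by $\IS^1$. It is the extension used in \cite{AGU}, where
$\widetilde N_\rho$ is described as a pullback of $U(V_\rho)\to PU(V_\rho)$.

A representation of, or vector bundle for, a central extension by $\IS^1$ is
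\emph{twisted} if each $z\in\IS^1$ acts as the scalar $z^{-1}$. For a
representation $\cU$ of $N$, the \emph{multiplicity space}
\[
M_\rho(\cU)=\Hom_A(V_\rho,\cU),\qquad (g,u)\cdot\phi=g\phi u^{-1},
\]
with the Hilbert--Schmidt inner product, is a twisted representation of
$\widetilde W_\rho$. Indeed, $(a,\rho(a))$ acts trivially and $(1,z)$ acts as
$z^{-1}$.

A \emph{complete universe} $\cU_G$ is a representation of $G$ containing each
irreducible representation infinitely often. A \emph{twisted universe} is a
twisted representation containing each irreducible twisted representation
infinitely often. Both are unique up to equivariant isometry. We use the
following consequence of the Peter--Weyl theorem \cite[III, (4.5)]{BtD}: every
finite dimensional representation of a closed subgroup of $G$ is contained in
the restriction of a finite dimensional representation of $G$.

\subsection{Twisted classifying spaces}

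For a representation $\cU$ let $\Fin(\cU)$ be the union of the algebras
$\End(V)$, where $V\subset\cU$ is a finite dimensional subrepresentation and
operators are extended by zero on $V^\perp$. This is a $*$-algebra on which the
group acts by conjugation. Identifying a subspace with its orthogonal
projection, we have
\[
\Gr(\cU)=\bigsqcup_{n\ge0}\Gr_n(\cU)=\{T\in\Fin(\cU)\mid T^*=T=T^2\}.
\]
Let $e$ be the projection of $\cU\oplus\cU$ onto the first summand, and put
\[
\Gr^{\st}(\cU)=\{T\in\Fin(\cU\oplus\cU)\mid T^*=T=T^2+eT+Te\}.
\]
These equations say that $e+T$ is a projection. If $T\in\End(V\oplus V')$, the
image of $e+T$ is $(V^\perp\oplus0)\oplus L$ for a unique subspace
$L\subset V\oplus V'$. Enlarging $V$ to $V_1$ replaces $L$ by
$(V_1\ominus V)\oplus L$. Thus
\[
\Gr^{\st}(\cU)=\colim_{V\subset\cU}\Gr(V\oplus\cU)
\]
is the usual stabilization of the Grassmannian by addition of representations.

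The spaces of \cite[\S3]{AGU} are $B_GU(n)=\Gr_n(\cU_G)$ and
$B_GU=\Gr^{\st}(\cU_G)$. Likewise ${}^{\widetilde W_\rho}B_{W_\rho}U(n)$ and
${}^{\widetilde W_\rho}B_{W_\rho}U$ are $\Gr_n$ and $\Gr^{\st}$ of a twisted
universe for $\widetilde W_\rho$. Scalars act trivially by conjugation, so
these last two are $W_\rho$-spaces.

For a $W_\rho$-space $Y$, the multiplicative induction is
\[
m^W_{W_\rho}(Y)=\{f:W\to Y\mid f(hg)=hf(g)\text{ for }h\in W_\rho\},
\qquad (kf)(g)=f(gk).
\]
It is right adjoint to restriction. Evaluation at representatives of the cosets
$W_\rho g$ identifies it with a finite power of $Y$.

The \emph{weak product} $\prod'$ of countably many based spaces is the colimit
of their finite products. Our base point is always the operator $0$. If
$0\in Y_i\subset E_i$ are closed subsets of vector spaces of at most countable
dimension, then $\prod'Y_i$ is the subspace of $\bigoplus E_i$ formed by the
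vectors whose $i$-th coordinate lies in $Y_i$ for every $i$.

\section{The decomposition of the fixed points}\label{fixed}

Choose a set $R$ of representatives for $W\backslash\Irr(A)$. Let $\cU$ be a
representation of $N$ and abbreviate $M_\rho=M_\rho(\cU)$. An $A$-linear
operator $T$ on $\cU$ induces the operator $T_\rho:\phi\mapsto T\phi$ on
$M_\rho$.

\begin{proposition}\label{algebra}
The formula $\Theta(T)_\rho(gA)=(gTg^{-1})_\rho$ defines a $W$-equivariant
isomorphism of $*$-algebras
\[
\Theta:\Fin(\cU)^A\longrightarrow\bigoplus_{\rho\in R}m^W_{W_\rho}\Fin(M_\rho).
\]
\end{proposition}

\begin{proof}
The space $\cU$ is the orthogonal sum of its $A$-isotypical summands
$\cU_\sigma\cong V_\sigma\otimes M_\sigma$. By Schur's lemma the $A$-linear
operators are exactly those of the form $\bigoplus_\sigma 1\otimes T_\sigma$.
This gives isomorphisms of $*$-algebras
\begin{equation}\label{schur}
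\Fin(\cU)^A=\bigoplus_{\sigma\in\Irr(A)}\Fin(\cU_\sigma)^A
\cong\bigoplus_{\sigma\in\Irr(A)}\Fin(M_\sigma).
\end{equation}

Let $\rho$ run through $R$ and $g$ through representatives of the cosets
$N_\rho g$. Then $\sigma=g^{-1}\rho$ runs through $\Irr(A)$ exactly once. Since
$g\,\cU_\sigma=\cU_\rho$, conjugation by $g$ is an isomorphism
$\Fin(\cU_\sigma)^A\to\Fin(\cU_\rho)^A\cong\Fin(M_\rho)$, and it sends
$T|_{\cU_\sigma}$ to $(gTg^{-1})_\rho$. So the values of $\Theta(T)$ at the
chosen pairs $(\rho,g)$ define an isomorphism of $\Fin(\cU)^A$ with
$\bigoplus_{(\rho,g)}\Fin(M_\rho)$.

The operator $gTg^{-1}$ depends only on $gA$. If $S$ is $A$-linear and
$\tilde h=(h,u)\in\widetilde N_\rho$, then
\[
(hSh^{-1})_\rho\,\phi=hS(h^{-1}\phi u)u^{-1}=\tilde h\,S_\rho\,\tilde h^{-1}\phi .
\]
Taking $S=gTg^{-1}$ shows that $\Theta(T)_\rho$ belongs to
$m^W_{W_\rho}\Fin(M_\rho)$. An element of this algebra is the same as an
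arbitrary list of values at the coset representatives, so $\Theta$ is an
isomorphism. Finally, $\Theta(kTk^{-1})_\rho(g)=\Theta(T)_\rho(gk)$ for
$k\in W$, which is equivariance.
\end{proof}

\begin{lemma}\label{universe}
For every $\rho\in\Irr(A)$, the representation $M_\rho(\cU_G)$ is a twisted
universe for $\widetilde W_\rho$.
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible twisted representation of $\widetilde W_\rho$. The
group $\widetilde N_\rho$ acts diagonally on $V_\rho\otimes Z$ and its central
circle acts trivially. So $V_\rho\otimes Z$ is a representation of the closed
subgroup $N_\rho$ of $G$, and $\cU_G$ contains a direct sum of infinitely many
copies of it. By Schur's lemma, $z\mapsto(v\mapsto v\otimes z)$ is an
isomorphism $Z\cong\Hom_A(V_\rho,V_\rho\otimes Z)$ of
$\widetilde W_\rho$-representations. Hence $M_\rho(\cU_G)$ contains $Z$
infinitely often.
\end{proof}

\begin{theorem}\label{main}
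For every closed subgroup $A$ of a compact Lie group $G$, the map $\Theta$
restricts to $W$-equivariant homeomorphisms
\begin{align*}
\bigsqcup_{n\ge0}B_GU(n)^A&\cong\wprod_{\rho\in R}
 m^W_{W_\rho}\Big(\bigsqcup_{n\ge0}{}^{\widetilde W_\rho}B_{W_\rho}U(n)\Big),\\
B_GU^A&\cong\wprod_{\rho\in R}
 m^W_{W_\rho}\big({}^{\widetilde W_\rho}B_{W_\rho}U\big).
\end{align*}
\end{theorem}

\begin{proof}
Being a linear isomorphism, $\Theta$ is a homeomorphism. Being an isomorphism
of $*$-algebras, it matches the solutions of $T^*=T=T^2$ on the two sides.
Therefore
\[
\Gr(\cU)^A\cong\wprod_{\rho\in R}m^W_{W_\rho}\Gr(M_\rho).
\]
Now apply Proposition~\ref{algebra} to $\cU\oplus\cU$. The operator $e$
commutes with $N$ and induces the first projection of $M_\rho\oplus M_\rho$. So
$\Theta$ also matches the solutions of $T^*=T=T^2+eT+Te$, and
\[
\Gr^{\st}(\cU)^A\cong\wprod_{\rho\in R}m^W_{W_\rho}\Gr^{\st}(M_\rho).
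\]
Take $\cU=\cU_G$ and apply Lemma~\ref{universe}.
\end{proof}

\begin{remark}\label{ranks}
By \eqref{schur}, $\rank T=\sum_\sigma\dim V_\sigma\cdot\rank T_\sigma$. Let
$\cP(n,A)$ be the set of arrays $P=(n_\sigma)_{\sigma\in\Irr(A)}$ of
non-negative integers with $\sum_\sigma n_\sigma\dim V_\sigma=n$. The part of
rank $n$ of the theorem then reads
\[
B_GU(n)^A\cong\bigsqcup_{P\in\cP(n,A)}B_WU(P),\qquad
B_WU(P):=\prod_{\sigma\in\Irr(A)}{}^{\widetilde W_\sigma}B_{W_\sigma}U(n_\sigma).
\]
Almost all the factors are points. As in \cite[Rem.~3.4]{AGU}, the action of
$W$ on the union comes from the multiplicative inductions, with the coordinate
$\sigma=g^{-1}\rho$ corresponding to the coordinate $(\rho,g)$.

The homeomorphism also describes the universal bundle, because
\begin{equation}\label{image}
\operatorname{im}T_\rho=\Hom_A(V_\rho,\operatorname{im}T).
\end{equation}
In particular, the $A$-fixed points of its total space are obtained by
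replacing the factor of the trivial representation by the total space of the
tautological bundle over that factor.
\end{remark}

\begin{remark}\label{weak}
The weak product cannot be replaced by the full product. For $A=G=\IS^1$ the
left sides in Theorem~\ref{main} have countably many path components, while the
full products have uncountably many. The distribution of products over unions
in \cite[Rem.~3.4]{AGU} shows that the weak product is the one intended there.
\end{remark}

\section{Equivariant $K$-theory}\label{Ksection}

From now on $A$ is normal in $G$. We write $Q=G/A$, $G_\rho$, $Q_\rho$ and
$\widetilde Q_\rho$ for $W$, $N_\rho$, $W_\rho$ and $\widetilde W_\rho$.

We use the classification of equivariant vector bundles. For a compact Lie
group $K$ and a compact $K$-space $X$, pulling back the tautological bundle is
a bijection
\begin{equation}\label{classify}
[X,\Gr(\cU_K)]_K\cong\Vect_K(X)
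\end{equation}
onto the set of isomorphism classes of complex $K$-vector bundles. Indeed,
homotopic maps induce isomorphic bundles, and every bundle embeds in
$X\times\cU_K$ \cite[Props.~1.3 and~2.4]{Segal}. Any two embeddings are
linearly homotopic to a third whose image is orthogonal to both.

If a closed normal subgroup of $K$ acts trivially on $X$, the multiplicities of
its irreducible representations in the fibers are constant along homotopies. So
\eqref{classify} restricts to a classification of the bundles in which only a
prescribed invariant set of these representations occurs, by maps into the
Grassmannian of the corresponding part of $\cU_K$. In particular, the
Grassmannian of a twisted universe classifies twisted bundles.

Let ${}^{\widetilde Q_\rho}\!\Vect_{Q_\rho}(X)$ be the monoid of classes of
twisted $\widetilde Q_\rho$-vector bundles, and let
${}^{\widetilde Q_\rho}K^0_{Q_\rho}(X)$ be its Grothendieck group. In the other
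degrees one takes the reduced groups of the suspensions of $X_+$. As in
\cite[\S2]{AGU}, the base space is compact.

\begin{corollary}\label{Ktheory}
Let $X$ be a compact $G$-space fixed by $A$. Then
$E\mapsto(\Hom_A(V_\rho,E))_{\rho\in R}$ induces natural isomorphisms
\[
\Vect_G(X)\cong\bigoplus_{\rho\in R}{}^{\widetilde Q_\rho}\!\Vect_{Q_\rho}(X),
\qquad
K^*_G(X)\cong\bigoplus_{\rho\in R}{}^{\widetilde Q_\rho}K^*_{Q_\rho}(X).
\]
\end{corollary}

\begin{proof}
Equivariant maps and homotopies from $X$ take values in the $A$-fixed points,
and a compact subset of a weak product lies in a finite product. So
Theorem~\ref{main} and the adjunction for $m$ give
\[
[X,\Gr(\cU_G)]_G=[X,\Gr(\cU_G)^A]_Q\cong
\bigoplus_{\rho\in R}[X,\Gr(M_\rho(\cU_G))]_{Q_\rho},
\]
where the sum consists of the tuples that are zero for almost all $\rho$. By
\eqref{classify} and \eqref{image} this bijection is the stated map on bundles,
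which is additive and natural. Pass to Grothendieck groups, and apply the
result to the suspensions of $X_+$ and their base points.
\end{proof}

The splitting of an individual bundle has not been needed, but the formula for
$\Theta$, applied to vectors, gives it as well. Let $E$ be a $G$-vector bundle
over $X$ as above. Let $\pi_\rho:E\to E_\rho\cong V_\rho\otimes\Hom_A(V_\rho,E)$
be the isotypical projection, a map of $G_\rho$-vector bundles. Let $I(E_\rho)$
be the pullback of $m^G_{G_\rho}(E_\rho)\to m^G_{G_\rho}(X)$ along
$x\mapsto(g\mapsto gx)$. Its fiber at $x$ consists of the $G_\rho$-maps
$s:G\to E_\rho$ such that $s(g)$ lies over $gx$.

\begin{proposition}\label{splitting}
The map $E\to\bigoplus_{\rho\in R}I(E_\rho)$,
$v\mapsto(g\mapsto\pi_\rho(gv))_\rho$, is an isomorphism of $G$-vector bundles.
\end{proposition}

\begin{proof}
The sum is finite because $X$ is compact, and the map is continuous and
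equivariant. The element $g$ carries the $g^{-1}\rho$-isotypical summand of
$E_x$ isomorphically onto $(E_\rho)_{gx}$. As in Proposition~\ref{algebra},
each isotypical summand of $E_x$ arises from exactly one pair
$(\rho,G_\rho g)$. Hence the map is bijective on fibers.
\end{proof}

\section{Equivariant unitary bordism}\label{bordsection}

A \emph{unitary $G$-manifold} is a compact smooth $G$-manifold $M$ with an
invariant complex structure on $TM\oplus\IR^l$ for some $l$, taken up to
invariant homotopy and addition of trivial summands $\IC$. A \emph{family} is a
set of closed subgroups that is closed under conjugation and under passage to
closed subgroups.

For families $\cF'\subset\cF$ and a $G$-space $X$, the group
$\Omega^G_n\{\cF,\cF'\}(X)$ consists of the bordism classes of $G$-maps
$f:M\to X$. Here $M$ is unitary of dimension $n$, its isotropy groups lie in
$\cF$, and those of $\partial M$ lie in $\cF'$. A bordism from $M$ to $M'$ is a
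unitary manifold $Z$ over $X$ with isotropy in $\cF$, whose boundary is the
union of $M\sqcup-M'$ and a manifold with isotropy in $\cF'$, glued along their
boundaries. The family $\cF'$ is omitted from the notation when it is empty.

Let $\overline{\cP}(k,A)\subset\cP(k,A)$ consist of the arrays whose entry at
the trivial representation is zero.

\begin{theorem}\label{bordism}
Let $A$ be a closed normal subgroup of a compact Lie group $G$, put $Q=G/A$,
and let $\cF=\cF'\sqcup\{A\}$ be families. Then for every $G$-space $X$
\[
\Omega^G_n\{\cF,\cF'\}(X)\cong\bigoplus_{0\le2k\le n-\dim Q}
\Omega^Q_{n-2k}\{\{1\}\}\Big(X^A\times
\bigsqcup_{P\in\overline{\cP}(k,A)}B_QU(P)\Big).
\]
\end{theorem}

\begin{proof}
By Remark~\ref{ranks}, the disjoint union on the right is the $Q$-space
$\Gr_k(\cU')^A$, where $\cU'$ is the orthogonal complement of $\cU_G^A$. By
\eqref{classify}, the $k$-th summand is therefore the bordism group of triples
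$(Y,h,E)$, where
\begin{itemize}
\item $Y$ is a closed unitary free $Q$-manifold of dimension $n-2k$,
\item $h:Y\to X^A$ is equivariant,
\item $E\to Y$ is a complex $G$-vector bundle of rank $k$ with $E^A=0$.
\end{itemize}
Equivariant smooth approximation of classifying maps lets us take $E$ smooth;
for this and for invariant tubular neighborhoods see \cite[Ch.~VI]{Bredon}. A
nonempty $Y$ has dimension at least $\dim Q$, which accounts for the range of
$k$. Following \cite[\S5]{CF}, we construct inverse homomorphisms. Note that
for a point $x$ with $G_x\in\cF$,
\begin{equation}\label{isotropy}
A\subset G_x\iff G_x\notin\cF'\iff G_x=A.
\end{equation}

Let $f:M\to X$ represent a class on the left. By \eqref{isotropy}, $M^A$ misses
$\partial M$ and is a closed free $Q$-manifold. Over $M^A$, averaging over $A$
is a projection of $TM\oplus\IR^l$ that commutes with $G$ and with the complex
structure. Its image is $T(M^A)\oplus\IR^l$ and its kernel is the normal bundle
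$\nu$. So $M^A$ is unitary, and $\nu$ is a complex $G$-bundle with $\nu^A=0$.
Put $\Phi[M,f]=[M^A,f|_{M^A},\nu]$, separating the parts of $M^A$ according to
the rank of $\nu$. For a bordism $Z$ from $M$ to $M'$, \eqref{isotropy} gives
$\partial(Z^A)=M^A\sqcup-(M')^A$. Hence $\Phi$ is well defined.

Conversely, given $(Y,h,E)$, let $p:D(E)\to Y$ be the disk bundle, made unitary
by $TD(E)\cong p^*(TY\oplus E)$. Its isotropy groups are $A$ on the zero
section and proper subgroups of $A$ elsewhere, and the latter belong to $\cF'$.
Put $\Psi[Y,h,E]=[D(E),hp]$. The disk bundle over a bordism of triples, with
its corners rounded, is a bordism of the required kind. So $\Psi$ is well
defined, and $\Phi\Psi$ is the identity by construction.

Finally, let $D\cong D(\nu)$ be a closed invariant tubular neighborhood of
$M^A$ in the interior of $M$. With its corners rounded, $M\times[0,1]$ is a
bordism from $M\times0$ to $D\times1$, because the rest of its boundary has no
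$A$-fixed point and so has isotropy in $\cF'$. Radial contraction deforms
$f|_D$ to $f|_{M^A}\circ p$. The unitary structure that $D$ inherits from $M$
and the one used to define $\Psi$ agree on the zero section. They are therefore
invariantly homotopic, by parallel transport along the radii for an invariant
connection. Thus $[M,f]=[D,f|_D]=\Psi\Phi[M,f]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M.~Ando and J.~P.~C. Greenlees, \emph{Circle-equivariant
classifying spaces and the rational equivariant sigma genus}, arXiv:0705.2687.

\bibitem{ABV} A.~\'Angel, E.~Becerra and M.~Vel\'asquez, \emph{Proper actions
and decompositions in equivariant K-theory}, arXiv:2003.09777.

\bibitem{AGU} A.~\'Angel, J.~M. G\'omez and B.~Uribe, \emph{Equivariant complex
bundles, fixed points and equivariant unitary bordism}, Algebr. Geom. Topol.
\textbf{18} (2018), 4001--4035. Numbering as in arXiv:1710.00879.

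\bibitem{Bredon} G.~E. Bredon, \emph{Introduction to compact transformation
groups}, Academic Press, 1972.

\bibitem{BtD} T.~Br\"ocker and T.~tom Dieck, \emph{Representations of compact
Lie groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{Clifford} A.~H. Clifford, \emph{Representations induced in an
invariant subgroup}, Ann. of Math. \textbf{38} (1937), 533--550.

\bibitem{CF} P.~E. Conner and E.~E. Floyd, \emph{Maps of odd period}, Ann. of
Math. \textbf{84} (1966), 132--156.

\bibitem{Echterhoff} S.~Echterhoff, \emph{Crossed products and the
Mackey--Rieffel--Green machine}, arXiv:1006.4975.

\bibitem{FHT} D.~S. Freed, M.~J. Hopkins and C.~Teleman, \emph{Twisted K-theory
and loop group representations}, arXiv:math/0312155.

\bibitem{GU} J.~M. G\'omez and B.~Uribe, \emph{A decomposition of equivariant
K-theory in twisted equivariant K-theories}, arXiv:1604.01656.

\bibitem{KL} N.~J. Kuhn and C.~J.~R. Lloyd, \emph{Computing the Morava K-theory
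of real Grassmanians using chromatic fixed point theory}, arXiv:2111.08812.

\bibitem{Mackey} G.~W. Mackey, \emph{Unitary representations of group
extensions.~I}, Acta Math. \textbf{99} (1958), 265--311.

\bibitem{Segal} G.~Segal, \emph{Equivariant K-theory}, Publ. Math. IH\'ES
\textbf{34} (1968), 129--151.

\bibitem{Uribe} B.~Uribe, \emph{The evenness conjecture in equivariant unitary
bordism}, arXiv:1807.02446.

\end{thebibliography}

\end{document}
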